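\documentclass[a4paper,11pt,english]{smfart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{smfthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Heavy tails for the cubic wave equation]{Heavy tails and singularities for the cubic wave equation with random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\begin{abstract}
We show that in dimension $d\geq 9$ the defocusing cubic wave equation turns Gaussian data with a power law spectrum, of finite or infinite energy, into a field with power law tails. Every family of weak solutions has infinite high moments on every time interval $(0,T)$. For a suitable Bernoulli randomisation, singularities form with positive probability.
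\end{abstract}
\maketitle
\mainmatter

\section{Introduction}

This paper concerns the solutions constructed by Burq, Thomann and Tzvetkov in \cite{BTT}. These are global weak solutions of the cubic wave equation with random data of infinite energy, and they exist in every dimension $d\geq3$. For such data the equation is almost surely globally well-posed when $d=3$, by Burq--Tzvetkov \cite{BT}, and when $d=4$, by Pocovnicu \cite{P} and Oh--Pocovnicu \cite{OP}. The starting point of all these works is that a randomised free wave belongs to every $L^p$, $p<\infty$, with Gaussian tails. One would like to know whether this gain survives the nonlinear evolution in the energy supercritical dimensions, where the energy only controls $L^4$. We prove that for $d\geq9$ the tail bounds are lost, even for arbitrarily small data and arbitrarily short times.

Singularities for defocusing equations were found by Tao \cite{Tao} for systems, by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} for the Schr\"odinger equation, and by Shao--Wei--Zhang \cite{SWZ1,SWZ2} for wave equations with large powers. For the real cubic wave equation, Cadiot--Ionescu--Palasek \cite{CIP} recently constructed a discretely self-similar singular solution in dimension $9$, and left its stability open. A stable singularity is seen with positive probability by nondegenerate smooth Gaussian data, as in \cite{OAI} for a Schr\"odinger equation with a large power. An unstable one could be expected to be statistically irrelevant. We show that, stable or not, the singularity of \cite{CIP} changes the law of the random solution, even when the data are far too rough for the local Cauchy theory.

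Here is the setting. On $\T^d=(\R/2\pi\Z)^d$ we study real solutions of
\begin{equation}\label{NLW}
\left\{
\begin{aligned}
&\Box u+u^3=0,\qquad \Box=\partial_t^2-\Delta,\\
&(u,\partial_tu)(0,\cdot)=\phi=(\phi_0,\phi_1)\in\H^s:=H^s(\T^d)\times H^{s-1}(\T^d).
\end{aligned}
\right.
\end{equation}
With $|D|=\sqrt{-\Delta}$, the free evolution and the Duhamel operator are
\[
S(t)\phi=\cos(t|D|)\phi_0+\frac{\sin(t|D|)}{|D|}\phi_1,\qquad
IF(t)=\int_0^t\frac{\sin((t-t')|D|)}{|D|}F(t')\dd t'.
\]
A \emph{weak solution} on $(0,T)$ is a function $u\in L^3((0,T)\times\T^d)$ such that $u=S(t)\phi-I(u^3)$. No energy inequality is required. We measure its size by
\[
\mathcal N_T(u)=\|u\|_{L^4((0,T)\times\T^d)}+\|u-S(t)\phi\|_{L^2(0,T;H^1(\T^d))}\in[0,\infty].
\]

The class $\mathcal M^s$ of \cite{BTT} consists of the laws obtained from an element of $\H^s$ by multiplying its real Fourier coefficients by independent centred sub-Gaussian variables. Let $0<s<1$ and $\mu\in\mathcal M^s$. Then \cite[Theorem 1.1]{BTT} provides, for $\mu$-almost every $\phi$, a global weak solution whose nonlinear part is bounded in $H^1\cap L^4$ by a power of $M+|t|$, where $\mu(M>\lambda)\leq C\e^{-\lambda^{\delta}}$ for some $\delta>0$. In particular these solutions satisfy
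\begin{equation}\label{moments}
\E\big[\mathcal N_T(u)^p\big]<\infty\qquad\text{for all } p<\infty .
\end{equation}

Our main result deals with the standard Gaussian measures of this class. Let $\Z^d_+$ contain exactly one of $\pm n$ for each $n\neq0$. Put $e_0=1$, and $e_n=\cos(n\cdot x)$, $e_{-n}=\sin(n\cdot x)$ for $n\in\Z^d_+$. For $\sigma,\kappa>0$, let $\mu_{\sigma,\kappa}$ be the law of
\begin{equation}\label{data}
\phi_j=\kappa\sum_{n\in\Z^d}\frac{g_{n,j}}{\jp n^{\sigma+d/2-j}}\,e_n,\qquad j=0,1,
\end{equation}
where the $g_{n,j}$ are independent standard real Gaussians. This measure lies in $\mathcal M^s$ for $0<s<\min(\sigma,1)$. For $\sigma\leq1$ the energy is almost surely infinite.

\begin{theo}\label{thm1}
Let $d\geq9$ and $\sigma>0$. There is $\theta=\theta(d,\sigma)>0$ with the following property. For all $\kappa,T>0$ and all sufficiently large $\lambda$, there is a Borel set $A_\lambda$ of data with
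\[
\mu_{\sigma,\kappa}(A_\lambda)\geq\lambda^{-\theta},
\]
such that every weak solution $u$ on $(0,T)$ with data in $A_\lambda$ and $\mathcal N_T(u)\leq\lambda$ satisfies
\[
\big|\{(t,x)\in(0,T)\times\T^d:\ |u(t,x)|>\lambda\}\big|\geq\lambda^{-\theta}.
\]
\end{theo}

Since weak solutions are not known to be unique, we state the consequences for an arbitrary choice of them.

\begin{coro}\label{cor}
Let $d\geq9$ and $\sigma,\kappa,T>0$. Choose, in a measurable way, a weak solution $u$ on $(0,T)$ for $\mu_{\sigma,\kappa}$-almost every $\phi$.
\begin{enumerate}
\item For every $p>\max(6,3\theta)$,
\[
\E\int_0^T\!\!\int_{\T^d}|u(t,x)|^p\dd x\dd t=+\infty .
\]
\item If \eqref{moments} holds, as it does for the solutions of \cite{BTT}, then for all large $\lambda$
\[
\tfrac12\,\lambda^{-2\theta}\leq\int_0^T\!\!\int_{\T^d}\mu_{\sigma,\kappa}\big(|u(t,x)|>\lambda\big)\dd x\dd t\leq C\lambda^{-4}.
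\]
\end{enumerate}
\end{coro}

\begin{rema}
For the free wave, the integral in (2) is $O(\e^{-c\lambda^2})$. Note that $\theta$ depends neither on the size $\kappa$ of the data nor on $T$. One may compare with the large deviation theory of extreme waves in \cite{DGV,GGKS}, where the probability of a high wave is exponentially small. That singularities can produce power law tails is a familiar idea in Burgers turbulence \cite{EKMS}.
\end{rema}

Our second result shows that in the class $\mathcal M^s$ the existence theorem of \cite{BTT} cannot be improved to almost sure global regularity.

\begin{theo}\label{thm2}
Let $d\geq9$. There is a pair $\phi$ of real trigonometric polynomials such that no weak solution on $(0,1)$ with data $\phi$ belongs to $L^{d+1}((0,1)\times\T^d)$. Hence the Bernoulli randomisation of $\phi$, which lies in every $\mathcal M^s$ and is supported on smooth data, leads to finite time blow-up with positive probability.
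\end{theo}

The only nonclassical input in the proofs is the existence of the solution of \cite{CIP}, whose proof is computer assisted. We use no information on its spectrum. The difficulty in Theorem \ref{thm1} is that a rough solution has to follow a possibly unstable singularity through $\log\lambda$ scales, with an accuracy $\lambda^{-C}$. Asking the rough part of the data to be that small would cost an exponentially small probability. Instead, we build the stable manifold of the singularity in the Wiener algebra, where plane waves of all frequencies have the same norm. Rough Gaussian data do not belong to this algebra, but they can be substituted into the Taylor series of the manifold. If the noise has size $\eps$, truncating the series at order about $\eps^{-2}$ leaves an error $\e^{-c/\eps^2}$. Creating the singular profile out of this noise has probability $\e^{-C/\eps^2}$. The two exponentials are of the same order, which gives the power law.

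Two questions remain open here. We do not prove that Gaussian data blow up with positive probability. We also say nothing about $5\leq d\leq8$, although the proofs apply in any dimension in which Proposition \ref{prop.cip} below holds.

In Section \ref{sec2} we construct the stable manifold. Section \ref{sec3} contains the stochastic estimates on its Taylor series, and Section \ref{sec4} the energy estimates. The results are proved in Section \ref{sec5}.

\section{A manifold of singular solutions}\label{sec2}

From now on $d\geq9$ is fixed. Unless otherwise stated, constants depend only on $d$ and $\sigma$.

\subsection{The cone and the spaces}

Let $\K=\{(t,x):0\leq t<1,\ |x|<1-t\}$. We say that $v$ solves $\Box v=F$ in $\K$ with data $f$ if $v=S(t)f+I(1_\K F)$ in $\K$. The same definition is used in truncated cones. By finite speed of propagation for the linear equation, only the restriction of $f$ to the unit ball matters. For the same reason, solutions on consecutive time slices whose Cauchy data match form a solution in this sense.

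\begin{prop}[Cadiot--Ionescu--Palasek]\label{prop.cip}
There are $b_0\in(0,1)$ and a real function $u_*$, smooth in a neighbourhood of $\overline\K\setminus\{(1,0)\}$ and not identically zero in $\K$, such that in $\K$
\begin{equation}\label{dss}
\Box u_*+u_*^3=0,\qquad b\,u_*(1-b+bt,bx)=u_*(t,x)\quad\text{for } b=b_0^k,\ k\geq1 .
\end{equation}
\end{prop}

For $d=9$ this is \cite[Theorem 1.1(i)]{CIP}. There
\[
u_*=(1-t)^{-1}W^*\Big(\omega^*\log\frac1{1-t},\frac{|x|}{1-t}\Big),
\]
where $\omega^*>0$ and $W^*\not\equiv0$ is real analytic on $\R\times(-1.0011,1.0011)$, $2\pi$-periodic in its first variable and even in the second. For $d>9$ we take the same function of $(t,x_1,\dots,x_9)$.

Let $X$ be the Banach space of pairs $f=(f_0,f_1)$ of complex distributions on $\T^d$ with
\[
\|f\|_X=\sum_{n\in\Z^d}\big(|\widehat f_0(n)|+\jp n^{-1}|\widehat f_1(n)|\big)<\infty .
\]
Thus $f_0$ lies in the Wiener algebra. The free flow $\mathbf S(t)f=(S(t)f,\partial_tS(t)f)$ has norm at most $3$ on $X$ for $|t|\leq1$.

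Fix a real $\chi\in C_0^\infty(\{|x|<2\})$ equal to $1$ for $|x|\leq3/2$. We regard functions supported in $\{|x|<2\}$ as functions on $\T^d$. For $0<r\leq1$ set
\[
D_rf=\big(r\chi(x)f_0(rx),\ r^2\chi(x)f_1(rx)\big),\qquad v^r(t,x)=r\,v(rt,rx).
\]

\begin{lemm}\label{lem.D}
We have $\|D_r\|_{X\to X}\leq C_0r$, with $C_0$ independent of $r$.
\end{lemm}

\begin{proof}
The Fourier coefficients of $\chi(x)\e^{irn\cdot x}$ are $(2\pi)^{-d}\widehat\chi(m-rn)$, $m\in\Z^d$. Since $\widehat\chi$ decays rapidly, we have for $j=0,1$
\[
r^{1+j}\sum_m\jp m^{-j}|\widehat\chi(m-rn)|\leq Cr^{1+j}\jp{rn}^{-j}\leq Cr\jp n^{-j}. \qedhere
\]
\end{proof}

We fix a power $b$ of $b_0$ such that $3C_0b\leq1/2$, and we set
\[
Q_j=\K\cap\{1-b^j\leq t<1-b^{j+1}\},\qquad \K_J=Q_0\cup\dots\cup Q_J .
\]
By \eqref{dss}, the function $(1-t)u_*$ is bounded on $\K$, and there is $\eta\in(0,1]$ such that for all $j\geq0$
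\begin{equation}\label{eta}
\|u_*\|_{L^2(Q_j)}\geq4\eta\,\|(1-t)^{-1}\|_{L^2(Q_j)},\qquad
\|(1-t)^{-1}\|_{L^2(Q_j)}=c\,b^{j(d-1)/2}.
\end{equation}
We put $B=\sup_\K(1-t)|u_*|+2\eta$. Finally, let $f_*$ be a real smooth pair on $\T^d$ which equals $(u_*,\partial_tu_*)(0,\cdot)$ on the unit ball.

\subsection{The manifold}

We treat the linearised flow in the cone as a compact perturbation of a contraction. This is the usual approach to self-similar blow-up in Sobolev spaces, see for instance \cite{DS}. What matters here is to carry it out in $X$.

\begin{prop}\label{prop.man}
There are $\delta>0$, a subspace $Y\subset X$ with a finite basis consisting of pairs of real trigonometric polynomials, and holomorphic maps
\[
f\longmapsto y(f)\in Y,\qquad f\longmapsto(1-t)U[f]\in L^\infty(\K)
\]
on $\{\|f\|_X<2\delta\}$, real for real $f$, with the following properties. The function $U=U[f]$ solves $\Box U+U^3=0$ in $\K$ with data $f_*+f+y(f)$, and
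\begin{equation}\label{close}
|y(f)|\leq1,\qquad (1-t)\,|U[f]-u_*|\leq\eta\quad\text{in }\K .
\end{equation}
\end{prop}

Here $|\cdot|$ is the maximum norm in the given basis of $Y$. We write $\ell=\dim Y$.

\begin{proof}
Choose a real $V\in C^\infty([0,1-b]\times\T^d)$ equal to $u_*$ on $Q_0$, and consider on $[0,1-b]\times\T^d$
\begin{equation}\label{onestep}
\Box v+3V^2v+3Vv^2+v^3=0,\qquad (v,\partial_tv)(0)=f .
\end{equation}
The Wiener algebra is a Banach algebra, and the linearisation of the Duhamel formula at $v=0$ is an invertible Volterra equation. By the implicit function theorem, for small $f\in X$ there is a solution $(v,\partial_tv)\in C([0,1-b];X)$. It is holomorphic in $f$ and of size $O(\|f\|_X)$. Define
\[
\mathcal R(f)=D_b\big((v,\partial_tv)(1-b)\big),\qquad \mathcal L=\mathcal R'(0).
\]

If $\dot v$ is the solution of the linearised equation with data $f$, then
\[
\mathcal Lf=D_b\mathbf S(1-b)f-D_b\int_0^{1-b}\mathbf S(1-b-t)\big(0,3V^2\dot v(t)\big)\dd t .
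\]
The first operator has norm at most $1/2$. The integral is bounded by $C\|f\|_X$ in the norm $\sum_n(\jp n|\widehat f_0(n)|+|\widehat f_1(n)|)$, whose unit ball is compact in $X$. So the second operator is compact. Hence the spectrum of $\mathcal L$ in $\{|z|>1/2\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\nu\in(1/2,1)$ such that the circle $|z|=\nu$ avoids the spectrum. Let $P_-$ and $P_+$ be the spectral projectors for its inside and its outside. For some $\nu_-<\nu<\nu_+$,
\[
\|\mathcal L^jP_-\|\leq C\nu_-^j,\qquad\|\mathcal L^{-j}P_+\|\leq C\nu_+^{-j}\qquad(j\geq0).
\]
The space $X_-=P_-X$ is closed and of finite codimension. Since real trigonometric polynomials span a dense subspace of $X$, we can choose $Y$ as in the statement with $X=X_-\oplus Y$.

Let $Z$ be the space of sequences $(f^j)_{j\geq0}$ in $X$ with finite norm $\sup_j\nu^{-j}\|f^j\|_X$. We solve
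\begin{equation}\label{orbit}
f^0-y=f,\qquad f^{j+1}-\mathcal R(f^j)=0\quad(j\geq0)
\end{equation}
for $(y,(f^j))\in Y\times Z$. The left-hand sides define a holomorphic map from a neighbourhood of $0$ in $Y\times Z$ to $X\times Z$. Its derivative at $0$ is invertible. Indeed, for $(k^j)\in Z$ the solutions in $Z$ of $f^{j+1}-\mathcal Lf^j=k^j$ are exactly
\[
f^j=\mathcal L^j\xi+\sum_{i<j}\mathcal L^{j-1-i}P_-k^i-\sum_{i\geq j}\mathcal L^{j-1-i}P_+k^i,\qquad\xi\in X_-,
\]
and prescribing $f^0-y$ determines $(\xi,y)\in X_-\times Y$ uniquely. Therefore, for small $f$, \eqref{orbit} has a unique small solution, holomorphic in $f$ and of size $O(\|f\|_X)$. By uniqueness it is real when $f$ is real.

Let $v^j$ solve \eqref{onestep} with data $f^j$, and define on $Q_j$
\[
U[f](t,x)=u_*(t,x)+b^{-j}v^j\big(b^{-j}(t-1+b^j),b^{-j}x\big).
\]
By \eqref{dss} this solves the equation in each $Q_j$. The Cauchy data match at the interfaces because $f^{j+1}=\mathcal R(f^j)$. Since $1-t\leq b^j$ on $Q_j$, we have $(1-t)|U[f]-u_*|\leq C\|f\|_X$. It remains to take $\delta$ small.
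\end{proof}

\section{Stochastic estimates on the Taylor series}\label{sec3}

\subsection{The series}

Let $g\in X$ be real with $\|g\|_X\leq\delta$. For $\|f\|_X<\delta$ we expand
\[
U[g+f]=\sum_{m\geq0}U_m(f,\dots,f),\qquad y(g+f)=\sum_{m\geq0}y_m(f,\dots,f),
\]
where $U_m$ and $y_m$ are symmetric $m$-linear maps depending continuously on $g$. By \eqref{close}, the Cauchy inequalities and polarisation, we have with $A=\e/\delta$ and $m\geq1$
\begin{equation}\label{cauchy}
\max\Big(\sup_\K\,(1-t)|U_m(f^1,\dots,f^m)|,\ |y_m(f^1,\dots,f^m)|\Big)\leq A^m\prod_{i=1}^m\|f^i\|_X .
\end{equation}

Now let $f\in X$ be real and of \emph{any} size, and abbreviate $U_m=U_m(f,\dots,f)$, $y_m=y_m(f,\dots,f)$. For $M\geq1$ put
\[
W=\sum_{m=0}^MU_m,\qquad y'=\sum_{m=0}^My_m .
\]
Identifying the powers of a small parameter $z$ in the equation for $U[g+zf]$, we find that $W$ has data $f_*+g+f+y'$ and solves in $\K$
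\begin{equation}\label{residual}
\Box W+W^3=R:=\sum_{\substack{0\leq m_1,m_2,m_3\leq M\\ m_1+m_2+m_3>M}}U_{m_1}U_{m_2}U_{m_3}.
\end{equation}

The following majorant inequality allows us to replace the $\ell^1$ norm of the Fourier coefficients by their $\ell^2$ norm.

\begin{lemm}\label{lem.maj}
Let $(g_k)$ be a finite family of independent standard real Gaussians, and let $\eps_k\geq0$ satisfy $\sum\eps_k^2\leq\eps^2$. If $|\Phi(k_1,\dots,k_m)|\leq\eps_{k_1}\cdots\eps_{k_m}$, then for every even integer $p\geq2$
\[
\Big(\E\Big|\sum_{k_1,\dots,k_m}\Phi(k_1,\dots,k_m)\,g_{k_1}\cdots g_{k_m}\Big|^p\Big)^{1/p}\leq\big(\eps\sqrt{pm}\,\big)^m .
\]
\end{lemm}

\begin{proof}
Expand the $p$-th power. Every monomial in the $g_k$ has a nonnegative expectation, so the $p$-th moment is at most
\[
\E\Big(\sum_k\eps_kg_k\Big)^{pm}\leq(pm-1)!!\,\eps^{pm}\leq(pm)^{pm/2}\eps^{pm}. \qedhere
\]
\end{proof}

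\subsection{The estimates}

We write $\mu=\mu_{\sigma,\kappa}$. Let $\Pi_N$ be the projector on the frequencies $|n|\leq N$, and $\Pi^N=1-\Pi_N$. For $L>0$ and $\xi\in\R$ we set
\[
[\xi]_L=\max(-L,\min(\xi,L)),\qquad F_L(\xi)=[\xi]_L^3 .
\]
The function $F_L$ is bounded by $L^3$ and is $3L^2$-Lipschitz.

\begin{prop}\label{prop.sto}
There is $c_0=c_0(d,\sigma)>0$ such that the following holds for all integers $M\geq M_0(d,\sigma,\kappa)$ and $J\geq0$. Define $r$ and $L$ by
\begin{equation}\label{rL}
\kappa\,r^{1+\sigma}\sqrt M=c_0,\qquad L=Bb^{-J-1}.
\end{equation}
Then there are $N\geq1$, a real $y\in Y$ with $|y|\leq2$, and a Borel set $E$ with $\mu(E)\geq\e^{-(\ell+1)M}$, such that each $\phi\in E$ has the following properties.
\begin{enumerate}
\item $\|(S(t)\Pi^N\phi)^r\|_{L^2(\K)}\leq\e^{-M}$.
\item There is a real $W\in L^\infty(\K_J)$ solving $\Box W+F_L(W)=G$ in $\K_J$ with data $f_*+D_r\Pi_N\phi+y'$, where $y'\in Y$ is real,
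\[
|y'-y|\leq\e^{-M},\qquad\|G\|_{L^2(\K_J)}\leq L^3\e^{-M}.
\]
\item The set $\B=\{(t,x)\in\K_J:(1-t)|W-u_*|>2\eta\}$ has measure at most $\e^{-2M}$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $r\to0$ as $M\to\infty$. Given $M$, we choose $N>1/r$ so large that (1) holds with probability at least $9/10$. No constant below depends on $N$. We split $D_r\Pi_N\phi=g+f$ into the independent parts
\[
g=D_r\Pi_{1/r}\phi,\qquad f=D_r(\Pi_N-\Pi_{1/r})\phi .
\]
For $k=(n,j)$, let $f^k$ be the image under $D_r$ of the coefficient of $g_{n,j}$ in \eqref{data}.

If $|n|\leq1/r$, then $\|f^k\|_{H^d\times H^d}\leq C\kappa r\jp n^{-\sigma-d/2}$. Hence
\[
\E\|g\|_X^2\leq C\,\E\|g\|^2_{H^d\times H^d}\leq C\kappa^2r^2 ,
\]
and for large $M$ we have $\|g\|_X\leq\delta$ with probability at least $9/10$. We condition on such a $g$, and define $W$ and $y'$ as in the previous subsection.

By Lemma \ref{lem.D}, $\|f^k\|_X\leq C_0\kappa r\jp n^{-\sigma-d/2}$ for all $k$. So the modes which appear in $f=\sum g_kf^k$ satisfy
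\[
\eps^2:=\sum_{1/r<|n|\leq N}\ \sum_{j=0,1}\|f^{(n,j)}\|_X^2\leq C\kappa^2r^{2+2\sigma}=\frac{Cc_0^2}M .
\]
Put $\tau=\eta\e^{-4}/2$ and choose $c_0$ so that $A\eps\sqrt{12M}\leq\tau$. Fix $(t,x)\in\K_J$. For $1\leq m\leq M$, let $Z_m$ denote either $(1-t)U_m(t,x)$ or a coordinate of $y_m$. By \eqref{cauchy} and Lemma \ref{lem.maj},
\begin{equation}\label{Zm}
(\E|Z_m|^p)^{1/p}\leq\tau^m\qquad\text{for even } p \text{ with } pm\leq12M .
\end{equation}
Take $p=2\lceil M/m\rceil$, so that $2M\leq pm\leq4M$. The Markov inequality gives
\[
\mathbb P\big(|Z_m|>\eta2^{-m}\big)\leq(2\tau/\eta)^{pm}\leq\e^{-8M}.
\]
The terms with $m=0$ obey \eqref{close}. Summing over $m$, we obtain
\begin{equation}\label{bad}
\mathbb P\big((t,x)\in\B\big)\leq M\e^{-8M},\qquad\mathbb P(|y'|>2)\leq\ell M\e^{-8M}.
\end{equation}

On $\K_J$ we have $(1-t)^{-1}\leq L/B$, and so $|W|\leq L$ outside $\B$. By \eqref{residual}, $G=R+F_L(W)-W^3$, and therefore $|G|\leq|R|+1_\B|W|^3$. The H\"older inequality and \eqref{Zm} with $p=6$ and $p=12$ give
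\[
\E|R(t,x)|^2\leq CL^6M^6\tau^{2M},\qquad\E|W(t,x)|^{12}\leq CL^{12}.
\]
Using \eqref{bad} and the Cauchy--Schwarz inequality, and integrating over $\K_J$, we get
\[
\E\|G\|^2_{L^2(\K_J)}\leq CL^6\e^{-3M},\qquad\E|\B|\leq CM\e^{-8M}.
\]
So for large $M$ the bounds on $G$ and $\B$, together with $|y'|\leq2$, hold with conditional probability at least $9/10$.

All the above events occur simultaneously on a set of $\mu$-measure at least $1/2$. Cut the cube $[-2,2]^\ell$ into at most $(5\e^M)^\ell$ cubes of side at most $\e^{-M}$. On a subset $E$ of measure at least $\frac12(5\e^M)^{-\ell}\geq\e^{-(\ell+1)M}$, the vector $y'$ lies in one and the same cube. We take for $y$ the centre of this cube.
\end{proof}

\section{Uniform bounds in the cone}\label{sec4}

We now compare $W$ with a weak solution. As in \cite{BT,BTT}, we estimate the nonlinear energy of a difference, which requires no derivative of the reference function. See also \cite{Str} for weak-strong stability. The point of the next statement is that $\gamma$ does not depend on $L$.

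\begin{prop}\label{prop.en}
There are $C,\gamma>0$ such that the following holds for all $J\geq0$ and $L>0$. Let $W$ and $v$ be real solutions in $\K_J$ of
\[
\Box W+F_L(W)=G_1,\qquad\Box v+F_L(v)=G_2,
\]
with $G_1,G_2\in L^2(\K_J)$, whose data differ by a real $\tilde y\in Y$ with $|\tilde y|\leq1$. Assume that $|W|\leq B/(1-t)$ outside a set $\B\subset\K_J$. Then
\[
\|v-W\|_{L^2(\K_J)}\leq Cb^{-\gamma J}\Big(|\tilde y|+\|G_1\|_{L^2}+\|G_2\|_{L^2}+L^3|\B|^{1/2}\Big).
\]
\end{prop}

\begin{proof}
Put $w=v-W$ and $H=F_L(W+w)-F_L(W)-F_L(w)$. We claim that
\begin{equation}\label{H}
|H|\leq13\big(W^2|w|+|W|\,[w]_L^2\big).
\end{equation}
This follows from $0\leq F_L'(\xi)\leq3[\xi]_L^2$. If $|w|\leq|W|$, then $|F_L(W+w)-F_L(W)|\leq12W^2|w|$ and $|F_L(w)|\leq W^2|w|$. If $|w|\geq|W|$, then $|F_L(W+w)-F_L(w)|\leq12|W|[w]_L^2$ and $|F_L(W)|\leq W^2|w|$.

We also have $|H|\leq3L^3$, and
\[
\Box w+F_L(w)=-1_{\B^c}H+G_3,\qquad G_3=G_2-G_1-1_\B H .
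\]
Thus $\Box w\in L^2(\K_J)$ and $w$ has smooth data. So $w$ is the restriction of a finite energy solution of a linear wave equation, and it satisfies the linear energy inequality in the cone.

Let $\Psi(\xi)=\int_0^\xi F_L$, so that $\Psi(\xi)\geq[\xi]_L^4/4$, and set
\[
\mathcal E(t)=\int_{|x|<1-t}\Big(\frac12|\nabla_{t,x}w|^2+\Psi(w)+\frac{w^2}{2(1-t)^2}\Big)\dd x .
\]
For almost every $x$ the function $w(\cdot,x)$ is absolutely continuous. We integrate the time derivative of the last two terms along the lines $x=\mathrm{const}$, and we drop their nonnegative contribution on the lateral boundary. Adding the linear energy inequality, we obtain
\[
\mathcal E(t)\leq\mathcal E(0)+\int_0^t\!\!\int_{|x|<1-t'}\Big(\partial_tw\,(G_3-1_{\B^c}H)+\frac{w\,\partial_tw}{(1-t')^2}+\frac{w^2}{(1-t')^3}\Big)\dd x\dd t' .
\]
By \eqref{H} and the bound on $W$ outside $\B$, there is $\gamma$ depending only on $B$ such that
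\[
\mathcal E(t)\leq\mathcal E(0)+\|G_3\|_{L^2}^2+2\gamma\int_0^t\frac{\mathcal E(t')}{1-t'}\dd t' .
\]
The Gronwall lemma gives $\mathcal E(t)\leq(1-t)^{-2\gamma}\big(\mathcal E(0)+\|G_3\|_{L^2}^2\big)$. Since $\mathcal E(0)\leq C|\tilde y|^2$ and $1-t\geq b^{J+1}$, the result follows.
\end{proof}

A weak solution which is rarely large almost solves the truncated equation. This is the reason why no energy inequality has to be assumed.

\begin{lemm}\label{lem.tr}
Let $r\leq1\leq\Lambda$, and let $u$ be a weak solution on $(0,r)$ with $\mathcal N_r(u)\leq\Lambda$. Assume that $\{|u|>\Lambda\}$ has measure at most $m$. Then $u-\vartheta=S(t)\phi-I(F_\Lambda(u))$, where
\[
\|\vartheta\|_{L^2((0,r)\times\T^d)}\leq C\Lambda^3m^{1/(4d+4)} .
\]
\end{lemm}

\begin{proof}
Set $\vartheta=I(F_\Lambda(u)-u^3)$. By the H\"older inequality,
\[
\|F_\Lambda(u)-u^3\|_{L^1}\leq\int_{\{|u|>\Lambda\}}|u|^3\leq\Lambda^3m^{1/4}.
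\]
As $L^1(\T^d)\subset H^{-d}(\T^d)$, we get $\|\vartheta\|_{L^2H^{-d}}\leq C\Lambda^3m^{1/4}$. On the other hand $\vartheta=(u-S(t)\phi)+I(F_\Lambda(u))$, so that $\|\vartheta\|_{L^2H^1}\leq C\Lambda^3$. We conclude with the inequality
\[
\|\vartheta\|_{L^2L^2}\leq\|\vartheta\|_{L^2H^{-d}}^{1/(d+1)}\|\vartheta\|_{L^2H^1}^{d/(d+1)} . \qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Shifting the measure}

We begin the proof of Theorem \ref{thm1}. Given a large $\lambda$, let $J$ be the smallest integer such that $\eta b^{-J}\geq\lambda$, and let
\[
M=\lceil(\gamma+d+4)\log\lambda\rceil .
\]
Define $r$ and $L$ by \eqref{rL}. For $\lambda\geq\lambda_0(d,\sigma,\kappa,T)$ we have
\begin{equation}\label{sizes}
b^{-J}\leq C\lambda,\qquad\lambda\leq L\leq C\lambda,\qquad\lambda^{-1}\leq r\leq\min(1,T).
\end{equation}
Let $N$, $y$ and $E$ be given by Proposition \ref{prop.sto}. Write $(\psi_0,\psi_1)=\chi\,(f_*+y)$ and set
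\[
h=\big(r^{-1}\psi_0(x/r),\ r^{-2}\psi_1(x/r)\big),\qquad A_\lambda=E+h .
\]
Since $|y|\leq2$, the pair $(\psi_0,\psi_1)$ stays in a fixed bounded subset of $C_0^\infty(\{|x|<2\})^2$. By \eqref{data} and \eqref{rL}, the Cameron--Martin norm of $h$ satisfies
\[
\|h\|_{CM}^2\leq C\kappa^{-2}\|h\|^2_{\H^{\sigma+d/2}}\leq C\kappa^{-2}r^{-2-2\sigma}\leq C_1M,
\]
with $C_1=C_1(d,\sigma)$.

By the Cameron--Martin theorem \cite[Section 2.4]{Bo}, the law of $\phi+h$ has a density with respect to $\mu$, whose norm in $L^2(\mu)$ is $\exp(\|h\|_{CM}^2/2)$. The Cauchy--Schwarz inequality then gives $\mu(E)\leq\mu(E+h)^{1/2}\exp(\|h\|_{CM}^2/2)$. Therefore
\[
\mu(A_\lambda)\geq\e^{-(2\ell+2+C_1)M}\geq\lambda^{-\theta}
\]
for large $\lambda$, where we choose
\begin{equation}\label{theta}
\theta=\max\big((2\ell+2+C_1)(\gamma+d+5),\ (4d+4)(\gamma+2d+11)\big).
\end{equation}
This number depends only on $d$ and $\sigma$.

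\subsection{The concentration argument}

Let $u$ be a weak solution with data $\phi+h$, $\phi\in E$, and $\mathcal N_T(u)\leq\lambda$. Assume for contradiction that $\{|u|>\lambda\}$ has measure less than $\lambda^{-\theta}$.

We apply Lemma \ref{lem.tr} with $\Lambda=L/r\in[\lambda,C\lambda^2]$. After rescaling, \eqref{sizes} and \eqref{theta} give, for large $\lambda$,
\[
\|\vartheta^r\|_{L^2(\K)}\leq Cr^{-(d-1)/2}\Lambda^3\lambda^{-\theta/(4d+4)}\leq C\lambda^{d+6-\theta/(4d+4)}\leq\e^{-M}.
\]
Define
\[
v=\big(u-\vartheta-S(t)\Pi^N\phi\big)^r .
\]
By Proposition \ref{prop.sto}(1), $\|v-u^r\|_{L^2(\K)}\leq2\e^{-M}$. On the unit ball, the data of $v$ are $f_*+D_r\Pi_N\phi+y$. Since $r^3F_\Lambda(\xi)=F_L(r\xi)$, we have in $\K$
\[
\Box v+F_L(v)=F_L(v)-F_L(u^r),\qquad\|F_L(v)-F_L(u^r)\|_{L^2(\K)}\leq6L^2\e^{-M}.
\]
We may thus apply Proposition \ref{prop.en} to $v$ and to the function $W$ of Proposition \ref{prop.sto}. We obtain
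\begin{equation}\label{near}
\|u^r-W\|_{L^2(\K_J)}\leq C\lambda^{\gamma+3}\e^{-M}\leq C\lambda^{-d-1}.
\end{equation}

Let $\B'=\B\cup\{(t,x)\in\K_J:|u^r|>r\lambda\}$. Then
\[
|\B'|\leq\e^{-2M}+r^{-d-1}\lambda^{-\theta}\leq2\lambda^{-2d-4}.
\]
On $Q_J$ we have $r\lambda\leq\eta b^{-J}\leq\eta/(1-t)$ and $|u_*|\leq L$. Hence, on $Q_J$,
\[
|u_*|\leq\frac{3\eta}{1-t}+|u^r-W|+L\,1_{\B'} .
\]
We take the norm in $L^2(Q_J)$ and use \eqref{eta} and \eqref{near}. This yields
\[
c\,\eta\,b^{J(d-1)/2}\leq C\lambda^{-d-1}.
\]
By \eqref{sizes} the left-hand side is at least $c'\lambda^{-(d-1)/2}$, which is absurd for large $\lambda$. Theorem \ref{thm1} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

The linear energy estimate gives $\mathcal N_T(u)\leq C_T(\|u\|_{L^6}+\|u\|_{L^6}^3)$ for every weak solution. So for data in $A_\lambda$, with $\lambda$ large, either $\|u\|_{L^6}\geq c_T\lambda^{1/3}$, or the conclusion of Theorem \ref{thm1} holds. For $p\geq6$ we deduce
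\[
\E\|u\|_{L^p}^p\geq\lambda^{-\theta}\min\big(c_{T,p}\lambda^{p/3},\lambda^{p-\theta}\big).
\]
If $p>3\theta$, the right-hand side tends to infinity with $\lambda$. This proves (1).

Under \eqref{moments} we have $\mu(\mathcal N_T(u)>\lambda)\leq\lambda^{-\theta}/2$ for large $\lambda$. Theorem \ref{thm1} then applies on a set of measure at least $\lambda^{-\theta}/2$, and the Fubini theorem gives the lower bound in (2). The upper bound follows from $\E\|u\|_{L^4}^4<\infty$ and the Markov inequality. \qed

\subsection{Proof of Theorem \ref{thm2}}

Choose a pair $P$ of real trigonometric polynomials such that $f=P-f_*$ satisfies $\|f\|_X<\delta$. Then $\phi=P+y(f)$ is again a pair of real trigonometric polynomials. By Proposition \ref{prop.man}, $U=U[f]$ solves the equation in $\K$ with data $\phi$.

Suppose that $u\in L^{d+1}((0,1)\times\T^d)$ is a weak solution with data $\phi$. Fix $J$, and apply Proposition \ref{prop.en} with $W=U$, $v=u$, $\B=\emptyset$ and $L\geq Bb^{-J-1}$. Here $\tilde y=0$ and $G_1=0$. Since $u\in L^6$, the function $G_2=F_L(u)-u^3$ tends to $0$ in $L^2$ as $L\to\infty$. So $u=U$ in every $\K_J$.

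By \eqref{eta} and \eqref{close}, $\|U\|_{L^2(Q_j)}\geq c\,b^{j(d-1)/2}$. As $|Q_j|=Cb^{j(d+1)}$, the H\"older inequality gives $\|U\|_{L^{d+1}(Q_j)}\geq c'>0$ for all $j$. This contradicts $u\in L^{d+1}$.

In particular the smooth solution with data $\phi$ blows up no later than $t=1$. If $\phi$ has $k$ nonzero real Fourier coefficients, its Bernoulli randomisation equals $\phi$ with probability $2^{-k}$. \qed

\begin{thebibliography}{99}

\bibitem{Bo}
V.~I. Bogachev.
\newblock {\em Gaussian measures}.
\newblock Mathematical Surveys and Monographs 62, Amer. Math. Soc., 1998.

\bibitem{BTT}
N.~Burq, L.~Thomann and N.~Tzvetkov.
\newblock Global infinite energy solutions for the cubic wave equation.
\newblock {\em Bull. Soc. Math. France} 143 (2015), 301--313.

\bibitem{BT}
N.~Burq and N.~Tzvetkov.
\newblock Probabilistic well-posedness for the cubic wave equation.
\newblock {\em J. Eur. Math. Soc.} 16 (2014), 1--30.

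\bibitem{CIP}
M.~Cadiot, A.~D. Ionescu and S.~Palasek.
\newblock Finite-time blow-up for the real-valued defocusing energy-supercritical NLW (2026).
\newblock {\em arXiv:2610.06678}.

\bibitem{DGV}
G.~Dematteis, T.~Grafke and E.~Vanden-Eijnden.
\newblock Rogue waves and large deviations in deep sea.
\newblock {\em Proc. Natl. Acad. Sci. USA} 115 (2018), 855--860.

\bibitem{DS}
R.~Donninger and B.~Sch\"orkhuber.
\newblock Stable blow up dynamics for energy supercritical wave equations.
\newblock {\em Trans. Amer. Math. Soc.} 366 (2014), 2167--2189.

\bibitem{EKMS}
W.~E, K.~Khanin, A.~Mazel and Ya.~Sinai.
\newblock Probability distribution functions for the random forced Burgers equation.
\newblock {\em Phys. Rev. Lett.} 78 (1997), 1904--1907.

\bibitem{GGKS}
M.~A. Garrido, R.~Grande, K.~M. Kurianski and G.~Staffilani.
\newblock Large deviations principle for the cubic NLS equation.
\newblock {\em Comm. Pure Appl. Math.} 76 (2023), 4087--4136.

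\bibitem{MRRS}
F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel.
\newblock On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations.
\newblock {\em Invent. Math.} 227 (2022), 247--413.

\bibitem{OP}
T.~Oh and O.~Pocovnicu.
\newblock A remark on almost sure global well-posedness of the energy-critical defocusing nonlinear wave equations in the periodic setting.
\newblock {\em Tohoku Math. J.} 69 (2017), 455--481.

\bibitem{OAI}
OpenAI.
\newblock Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus (2026).
\newblock Preprint, github.com/openai/math.

\bibitem{P}
O.~Pocovnicu.
\newblock Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$.
\newblock {\em J. Eur. Math. Soc.} 19 (2017), 2521--2575.

\bibitem{SWZ1}
F.~Shao, D.~Wei and Z.~Zhang.
\newblock On blow-up for the supercritical defocusing nonlinear wave equation.
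\newblock {\em Forum Math. Pi} 13 (2025).

\bibitem{SWZ2}
F.~Shao, D.~Wei and Z.~Zhang.
\newblock On blow-up for the supercritical defocusing nonlinear scalar wave equation (2026).
\newblock {\em arXiv:2610.19757}.

\bibitem{Str}
M.~Struwe.
\newblock On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations.
\newblock {\em Int. Math. Res. Not.} (2006), Art. ID 76737.

\bibitem{Tao}
T.~Tao.
\newblock Finite-time blowup for a supercritical defocusing nonlinear wave system.
\newblock {\em Anal. PDE} 9 (2016), 1999--2030.

\end{thebibliography}
\end{document}
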